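\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\phi}{\varphi}
\renewcommand{\hat}{\widehat}
\renewcommand{\L}{\mathcal{L}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\Cx}{\mathbb{C}^\times}
\newcommand{\gen}[1]{\langle #1\rangle}
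\newcommand{\norm}{\trianglelefteq}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\step}[1]{\par\smallskip\noindent\textit{Step #1.}}

\begin{document}
\title[Rigid automorphisms, Schur multipliers, and components]{Rigid automorphisms of linking systems, Schur multipliers, and components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\L$ be a linking system for a saturated fusion system $\F$ at the prime $2$. Glauberman and Lynd showed that the group of rigid outer automorphisms of $\L$ is elementary abelian. We give two sharp bounds on its rank. First, the group embeds in the Schur multiplier of $\F$. This proves a conjecture of Villareal and answers a question of Oliver. Second, its rank is at most the number of conjugacy classes of components of $\F$. In particular, it has order at most $2$ for every quasisimple fusion system, exotic or not. The proofs do not use the classification of finite simple groups.
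\end{abstract}

\maketitle

\section{Introduction}

Every saturated fusion system $\F$ over a finite $p$-group $S$ has a centric linking system $\L$, unique up to rigid isomorphism \cite{Che13,Oli13,GL16}. The linking system can have more symmetry than the fusion system. Restriction to $S$ induces a surjection
\[
\mu_\L\colon \Out(\L)\longrightarrow\Out(\F),
\]
whose kernel $\Out_0(\L)$ is the group of \emph{rigid outer automorphisms}. It is the quotient of the group $\Aut_0(\L)$ of automorphisms which are the identity on $S$ by the group $\Aut_{Z(S)}(\L)$ of conjugations by elements of $Z(S)$.

When $p$ is odd, $\Out_0(\L)=1$ \cite{Oli13,GL16}. When $p=2$, Glauberman and Lynd \cite[Theorems~1.1--1.3]{GL21} proved that $\Out_0(\L)$ is elementary abelian and that $\Aut_0(\L)$ splits over $\Aut_{Z(S)}(\L)$, extending a theorem of Glauberman on finite groups \cite{Gla68}. This determines the exponent and leaves open the rank.

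Building on \cite{AOV12,BMO19} and other case-by-case computations, Villareal \cite{Vil25} found $\Out_0(\L)$ for the \emph{known} quasisimple $2$-fusion systems. It has order $2$ for those of $\mathrm{PSL}_2(q)$ with $q\equiv\pm1\pmod 8$, of $\mathrm{P}\Omega^-_{2n}(q)$ with $n\geq 3$ and $q\equiv1\pmod 4$, and of $A_n$ with $n\geq 6$ and $n\equiv2,3\pmod 4$. It is trivial for the others. Oliver had asked whether $\mu_\L$ is injective for a $2$-perfect finite group with Schur multiplier of odd order \cite[Question~7.9]{AO16}. Villareal conjectured more generally that $\Out_0(\L)$ always embeds in the Schur multiplier of $\F$ \cite[Conjecture~1.3]{Vil25}.

We prove this conjecture, and we show that the bound $2$ holds for all quasisimple systems. The \emph{Schur multiplier} $H^2(\F,\Cx)$ is the group of $\F$-stable elements of $H^2(S,\Cx)$ \cite{Lin06}. Write $c(\F)$ for the number of $\F$-conjugacy classes of components of $\F$, in the sense of \cite{Asc11}.

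\begin{theorem}[Linking system and locality version]\label{T:main}
Let $\F$ be a saturated fusion system over a finite $2$-group, and let $\L$ be a linking system or linking locality for $\F$ in the sense of \cite{Hen19}. Then
\begin{enumerate}
\item[(a)] $\Out_0(\L)$ is isomorphic to a subgroup of $H^2(\F,\Cx)$, and
\item[(b)] $|\Out_0(\L)|\leq 2^{c(\F)}$.
\end{enumerate}
In particular, $|\Out_0(\L)|\leq 2$ if $\F$ is quasisimple.
\end{theorem}

\begin{theorem}[Cohomological version]\label{T:cohom}
Let $\F$ be a saturated fusion system over a finite $2$-group, and let $\Z_\F$ be the center functor on the centric orbit category $\O(\F^c)$. Then $\lim^1\Z_\F$ embeds in $H^2(\F,\Cx)$ and has order at most $2^{c(\F)}$.
\end{theorem}

Both bounds are attained by the direct product of any number of copies of $A_6$. They come from a description of what a noninner rigid automorphism forces inside $S$. Here and below, $J(S)$ is the Thompson subgroup generated by the \emph{elementary} abelian subgroups of maximum order.

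\begin{theorem}\label{T:structure}
Let $\F$ be a saturated fusion system over a finite $2$-group $S$, with linking system $\L$, and let $|\Out_0(\L)|=2^r$. Then
\[
J(S)=\bD_1\times\cdots\times\bD_r\times C
\]
for some subgroup $C$, where each $\bD_i$ is weakly $\F$-closed and is a direct product of one or more copies of a nonabelian dihedral group. If $\F$ is simple and $r\neq0$, then $r=1$ and $C$ is elementary abelian.
\end{theorem}

We do not determine whether every simple system with $\Out_0(\L)\neq1$ appears on Villareal's list.

The method is to adjoin the rigid automorphisms to $\F$. They become central involutions of a larger Sylow subgroup which are not central in the larger fusion system. In Section~\ref{S:exceptional}, we trace this failure to certain \emph{exceptional} four-groups. For this we use an ordering by Thompson subgroups modeled on those in \cite{Che13,Oli13,GL21}, together with the norm argument of \cite{Gla71,GL16}. Exceptional four-groups are close relatives of the solitary offenders of \cite{GL16}. The main point is that their conjugacy classes come singly or in pairs, and that only the pairs, which generate dihedral groups, can contribute to $\Out_0(\L)$. (Dihedral groups arise from essential subgroups in a comparable way in \cite{AOV13}.) To each pair we attach a stable cohomology class in Section~\ref{S:schur} and a class of components in Section~\ref{S:components}. Section~\ref{S:groups} records the consequence for finite groups.

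\subsection*{Terminology and notation}
Maps act on the left, and ${}^gP=gPg^{-1}$. We follow \cite{AKO11} for fusion systems. We use freely the extension axiom, Alperin's fusion theorem \cite[I.3.5]{AKO11}, and the fact that a subgroup $P$ is carried to any given fully normalized conjugate by a morphism defined on $N_S(P)$ \cite[I.2.6(c)]{AKO11}. If $X$ is weakly closed, then by the extension axiom every $\F$-isomorphism between subgroups of $C_S(X)$ lies in $N_\F(X)$. We refer to this as \emph{Burnside's argument}. A morphism $\phi\colon P\to S$ \emph{respects} a subgroup $T$ if $\phi(P\cap T)=\phi(P)\cap T$. An automorphism of a nonabelian dihedral $2$-group \emph{flips} it if it interchanges the two classes of four-subgroups.

\section{Thompson subgroups and dihedral subgroups}\label{S:prelim}

From now on, $\F$ is a saturated fusion system over a finite $2$-group $S$.

\subsection{The Thompson ordering}
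For $P\leq S$, let $\A(P)$ be the set of elementary abelian subgroups of $P$ of maximum order $d(P)$. Set $J(P)=\gen{\A(P)}$ and $W(P)=\Omega_1(Z(J(P)))$. Then $W(P)$ contains $\Omega_1(Z(P))$ and lies in each member of $\A(P)$. Write $P\prec Q$ if $(d(P),|J(P)|)$ precedes $(d(Q),|J(Q)|)$ lexicographically, and set
\[
\Gamma=\Aut_\F(J(S)).
\]
The following facts are standard.
\begin{enumerate}
\item[(J1)] If $Y=J(Y)\leq P$ and $J(P)\neq Y$, then $Y\prec N_P(Y)$. (Otherwise $Y=J(N_P(Y))$, which forces $N_P(Y)=P$.)
\item[(J2)] $J(S)$ is weakly closed, so $\F$-conjugate elements of $W(S)$ are $\Gamma$-conjugate.
\item[(J3)] If $A\in\A(P)$ and $U\leq P$ is elementary abelian, then $|U:C_U(A)|\leq|A:C_A(U)|$. If equality holds, then $C_A(U)U\in\A(P)$.
\end{enumerate}

Suppose that $Y=J(Y)\neq J(S)$ is fully normalized. Let $\A^+(Y)$ be the set of elementary abelian $A\leq N_S(Y)$ with $|A|\geq d(Y)$ and $A\nleq Y$. By (J1), it contains a member of $\A(N_S(Y))$. Call a subgroup of $G=\Aut_\F(Y)$ \emph{large} if it contains every element of $G$ that extends in $\F$ to some $P$ with $Y\leq P\leq N_S(Y)$ and $Y\prec P$. A large subgroup contains the Sylow $2$-subgroup $\Aut_S(Y)$.

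\begin{lemma}\label{L:large}
If $M\leq G$ is large and $A\in\A^+(Y)$, then $M$ is the only coset in $G/M$ fixed by $\Aut_A(Y)$.
\end{lemma}
\begin{proof}
Suppose $gM$ is fixed. By Sylow's theorem, there is $m\in M$ such that $mg^{-1}$ conjugates $\Aut_A(Y)$ into $\Aut_S(Y)$. Then $mg^{-1}$ extends to $YA$. Since $Y\prec YA$, we have $g\in M$.
\end{proof}

\subsection{Split four-groups}
Call a four-subgroup $V\leq S$ \emph{split} if, for each $\F$-conjugate $U$ of $V$, there is $\theta_U\in\Aut_\F(C_S(U))$ of order $3$ with $[C_S(U),\theta_U]=U$. This is an analogue of an Aschbacher block isomorphic to $A_4$. Writing $V^\perp$ for the fixed subgroup of $\theta_V$, we then have
\[
C_S(V)=V\times V^\perp\quad\text{and}\quad\Phi(C_S(V))\leq V^\perp.
\]
Each subgroup between $V$ and $C_S(V)$ is $\theta_V$-invariant.

\begin{lemma}\label{L:split}
Let $V$ be a four-subgroup of $S$.
\begin{enumerate}
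\item[(a)] If $V$ is split, $V\leq P\leq C_S(V)$, and $\phi\in\Hom_\F(P,S)$, then $\phi(P\cap V^\perp)=\phi(P)\cap\phi(V)^\perp$. In particular, $V^\perp\norm N_S(V)$.
\item[(b)] Suppose that $V$ is fully normalized, that $\Aut_\F(V)=\Aut(V)$, and that $N_S(V)$ has a normal four-subgroup $U$ with $[U,V]\neq1$. Then $V$ is split.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) For a suitable sign, $\theta_V|_P$ and $\phi^{-1}\theta_{\phi(V)}^{\pm1}\phi$ differ by an $\F$-automorphism $\alpha$ of $P$ which centralizes $V$ and $P/V$. It suffices to show that any such $\alpha$ is trivial. After conjugating, we may assume that $V$ is fully centralized and $P$ is fully normalized in $C_\F(V)$. Then $\alpha\in O_2(\Aut_{C_\F(V)}(P))$, so $\alpha$ is induced by an element of $C_S(V)$. Hence $[P,\alpha]\leq V\cap\Phi(C_S(V))=1$.

(b) Set $Q=C_S(V)$. Then $[Q,U]\leq Q\cap U=[U,V]\leq V$. Each automorphism of $V$ extends to an $\F$-automorphism of $Q$. The conjugates of $\Aut_U(Q)$ under these extensions generate a group which centralizes $Q/V$ and induces $\Aut(V)$ on $V$. An element of order $3$ in this group serves as $\theta_V$. For a conjugate $V'$ of $V$, pull $\theta_V$ back along a morphism $C_S(V')\to Q$ carrying $V'$ to $V$.
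\end{proof}

\subsection{Admissible subgroups}
Call $D\leq S$ \emph{admissible} if either $D$ is a four-group, or $D$ is nonabelian dihedral and $U\cap\Phi(C_S(U))=1$ for every $\F$-conjugate $U$ of a four-subgroup of $D$. The last condition holds if the four-subgroups of $D$ are split. Admissibility passes to $\F$-conjugates, to noncyclic subgroups, and to subsystems over subgroups containing $D$.

\begin{lemma}\label{L:involution}
Let $D$ be nonabelian and admissible, let $f\in D$ have order $4$, and let $e\in N_S(D)$ with $e^2=1$. If $e$ centralizes $f$, then it centralizes $D$. Otherwise, either $e$ acts on $D$ as a noncentral involution of $D$ does, or $e$ flips $D$ and $D\gen{e}$ is dihedral of order $2|D|$.
\end{lemma}
\begin{proof}
Write $D=\gen{\rho,s}$, where $\rho$ has order $2\ell$ and $s$ is an involution inverting $\rho$. Set $s_i=\rho^is$ and $z=\rho^\ell$. Then $e$ acts by $s_i\mapsto s_{ai+b}$, where $a^2\equiv1$ and $(a+1)b\equiv0\pmod{2\ell}$.

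If $e$ centralizes $f$, then $a\equiv1\pmod4$, so $\ell$ divides $a-1$ and $b$. Thus $e$ sends each $s_i$ to $s_i$ or $zs_i$. In the second case $ef$ centralizes $\gen{z,s_i}$ and has square $z$, contrary to admissibility. So $e$ centralizes $D$.

Now let $a\equiv-1\pmod4$. If $b$ is even, then $e$ fixes some $s_i$, and $es_i$ centralizes $D$ by the previous paragraph. If $b$ is odd, then $a\equiv-1\pmod{2\ell}$, $e$ flips $D$, and $D\gen{e}=\gen{e,s}$.
\end{proof}

The next lemma is a variant of the familiar argument that a Thompson subgroup normalizes components.

\begin{lemma}\label{L:J}
Let $P\leq S$ and $A\in\A(P)$. Suppose that $D_1,\dots,D_n$ are admissible subgroups of $P$ which generate their direct product and are permuted by $A$. Then $A$ normalizes each $D_i$, and $C_A(D_i)V\in\A(P)$ for each four-subgroup $V$ of $D_i$. In particular, $D_i\leq J(P)$.
\end{lemma}
\begin{proof}
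We may assume $A$ is transitive. Then $A_0=C_A(D_1)$ centralizes every $D_i$, and $|N_A(D_1):A_0|\leq2$ by Lemma~\ref{L:involution}. Choose four-subgroups $V_i\leq D_i$, and let $U$ be their product. The group $A_0\cap U$ lies in $Z(D_1\cdots D_n)$ and is centralized by $A$, so it embeds in $C_{Z(D_1)}(N_A(D_1))$. It therefore has order at most $4$, and at most $2$ if $N_A(D_1)\neq A_0$. Hence $|A:A_0||A_0\cap U|\leq4n$, and the elementary abelian group $A_0U$ has order at least $4^{n-1}|A|/n$. It follows that $n=1$ and $A_0V_1\in\A(P)$.
\end{proof}

We say that $D$ is \emph{based at $z$ in $P$} if $D$ is an admissible normal subgroup of $P$ and $D\cap Z(P)=\gen{z}$ has order $2$. Subgroups based at distinct involutions in $P$ intersect trivially, and so commute. Subgroups $D_i$ based at linearly independent involutions generate their direct product, since $P$ has no nontrivial fixed point on the kernel of the product map $\prod D_i\to P$.

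\section{Exceptional four-groups}\label{S:exceptional}

\begin{definition}
For a four-subgroup $V$ of $S$, set $Y_V=J(C_S(V))$. We call $V$ \emph{exceptional} if $V$ is fully normalized, $Y_V\neq J(S)$, and $\Aut_\F(Y_V)$ normalizes $V$ and induces $\Aut(V)$ on it.
\end{definition}

Let $V$ be exceptional. Then $N_S(Y_V)=N_S(V)$. Also $Y_V$ is fully normalized, because $N_S(\phi(Y_V))\leq N_S(\phi(V))$ for every morphism $\phi$ on $Y_V$. No member of $\A^+(Y_V)$ centralizes $V$, so $[V,N_S(V)]$ is generated by an involution $z_V$. By (J3), $d(N_S(V))=d(Y_V)$ and $C_A(V)V\in\A(Y_V)$ for each $A\in\A^+(Y_V)$. Hence $|A:A\cap Y_V|=2$ and $[W(Y_V),A]=\gen{z_V}$.

Let $K_V$ be the normal closure in $\Aut_\F(Y_V)$ of the groups $\Aut_A(Y_V)$ for $A\in\A^+(Y_V)$. Then $K_V$ induces $\Aut(V)$ on $V$, and $[W(Y_V),K_V]=V$.

If $U$ is a fully normalized conjugate of $V$, then some $\F$-isomorphism $N_S(V)\to N_S(U)$ carries $V$ to $U$. So $U$ is exceptional, and this isomorphism sends $z_V$ to $z_U$.

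\begin{lemma}\label{L:norm}
Let $Y=J(Y)\neq J(S)$ be fully normalized, let $G=\Aut_\F(Y)$, and let $w\in W(Y)$. If $C_G(w)$ is a proper large subgroup of $G$, then $Y=Y_V$ for an exceptional subgroup $V$ such that $G$ fixes $wz_V$.
\end{lemma}
\begin{proof}
Set $W=W(Y)$. Let $\Lambda$ be the $G$-orbit of $w$, which has odd length, and let $w_0$ be the product of its members. Then $G$ fixes $w_0$, so $w_0\neq w$. Choose $A\in\A(N_S(Y))\cap\A^+(Y)$. By Lemma~\ref{L:large}, $w$ is the only fixed point of $A$ on $\Lambda$. So some $A$-orbit $\Delta\subseteq\Lambda$ of length at least $2$ has nontrivial product.

The permutation module $\mathbb{F}_2[\Delta]$ has a unique minimal submodule, spanned by the sum of $\Delta$. It therefore maps isomorphically onto $U=\gen{\Delta}$. Now (J3) gives $2^{|\Delta|-1}\leq|\Delta|$. Hence $|\Delta|=2$ and $B=C_A(U)U\in\A(N_S(Y))$. As $B$ fixes the points of $\Delta$, Lemma~\ref{L:large} shows that $B\leq Y$. Thus $W\leq B$, and the image of $A$ in $\Aut(W)$ is generated by a transvection $t$.

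Let $t'$ be a $G$-conjugate of $t$ whose fixed point on $\Lambda$ is not $w$. Then $L=\gen{t,t'}$ has no fixed point on $\Lambda$, so it is not a $2$-group. Being generated by two transvections, $L$ is isomorphic to $S_3$, and $W=V\times C_W(L)$ with $V=[W,L]$ a four-group. Every element of $W$ is fixed by one of the three involutions of $L$. Hence $|\Lambda|=3$ and $\Lambda=w_0(V-\{1\})$. So $G$ normalizes $V$ and induces $\Aut(V)$. No member of $\A^+(Y)$ centralizes $V$, by Lemma~\ref{L:large}, and so $Y=J(C_S(V))$ by (J1).

It remains to see that $V$ is fully normalized. Choose $\phi\colon N_S(V)\to S$ with $V'=\phi(V)$ fully normalized, and set $Y'=\phi(Y)$. A morphism $N_S(Y')\to N_S(Y)$ carrying $Y'$ to $Y$ carries $V'$ to $V$. So $Y'=J(C_S(V'))$ by (J1), and
\[
|N_S(V')|\leq|N_S(Y')|\leq|N_S(Y)|=|N_S(V)|.
\]
Finally, $ww_0$ is an involution of $V$ fixed by $A$, so it is $z_V$.
\end{proof}

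\begin{lemma}\label{L:fix}
Let $V$ be exceptional, and let $D\leq C_S(V)$ be admissible and normalized by $Y_V$. Then $D\leq Y_V$. If $D\nleq Z(Y_V)$, then $K_V$ centralizes $D\cap Z(Y_V)$, and in particular $z_V\notin D$.
\end{lemma}
\begin{proof}
The first statement follows from Lemma~\ref{L:J}. If $D\nleq Z(Y_V)$, then $D$ is based at some $y$ in $Y_V$. Suppose $K_V$ moves $y$. Then there are $g\in\Aut_\F(Y_V)$, $A\in\A^+(Y_V)$, and $t\in A$ such that $t$ moves $g(y)$. The subgroups $g(D)$ and ${}^tg(D)$ generate their direct product, and they are interchanged by $A=(A\cap Y_V)\gen{t}\in\A(N_S(V))$. This contradicts Lemma~\ref{L:J}.
\end{proof}

\begin{proposition}\label{P:closure}
Let $V$ be exceptional, let $z=z_V$, and let $D_V$ be the normal closure of $V$ in $R=C_S(z)$.
\begin{enumerate}
\item[(a)] $D_V$ is admissible, and its four-subgroups are the $R$-conjugates of $V$. If $D_V\neq V$, then $V$ is split.
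\item[(b)] $d(Y_V)=d(S)$, and $D_V$ is based at $z$ in $J(S)$.
\item[(c)] If some subgroup is based at $y\neq z$ in $J(S)$, then $K_V$ fixes $y$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\U$ be the $R$-class of $V$. Its members are exceptional, and their normalizers in $S$ lie in $R$.

\step{1} If $U,U'\in\U$ commute and $N_S(U)\leq N_S(U')$, then $U=U'$. Indeed, $U'\leq Z(Y_U)$ by Lemma~\ref{L:fix}, so $Y_U=Y_{U'}$. Then $U$ and $U'$ are both generated by the $\Aut_\F(Y_U)$-orbit of $z$.

\step{2} We prove (a). We may assume $N_S(V)<R$. Take $x\in N_R(N_S(V))-N_S(V)$. Then $V$ and ${}^xV$ have the same normalizer, so they do not commute, by Step~1. Hence they generate a dihedral group of order $8$, and $V$ is split by Lemma~\ref{L:split}(b).

We may therefore choose $D$ maximal among the nonabelian dihedral subgroups such that each four-subgroup $U$ of $D$ lies in $\U$ and satisfies $N_S(U)\leq N_S(D)$. Set $N=N_S(D)\leq R$. It suffices to show that $N=R$. If not, conjugating $D$ by an element of $N_R(N)-N$ yields $U\in\U$ with $U\nleq D$ and $N_S(U)\leq N$. As $U$ is split and $z\in\Phi(D)$, $U$ does not centralize $D$. By Step~1, $C_D(U)$ is not a four-group. So $DU$ is dihedral of order $2|D|$ by Lemma~\ref{L:involution}.

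The four-subgroups of $DU$ are those of $D$ together with the $|D|/4$ conjugates of $U$ under $D$. The action of $N$ on the $|D|/4$ four-subgroups of $D$ shows that $|N|\leq|N_S(V)||D|/4$. Thus each $N$-conjugate of $U$ is a $D$-conjugate, and $N$ normalizes $DU$. This contradicts the maximality of $D$.

\step{3} We prove (b) and (c) with $R$ in place of $S$. By Lemma~\ref{L:J}, $D_V\leq J(R)$, and $C_A(D_V)V\in\A(Y_V)$ for each $A\in\A(R)$. In particular $d(R)=d(Y_V)$. So $J(R)$ contains $Y_V$ and the members of $\A^+(Y_V)$, and $D_V$ is based at $z$ in $J(R)$.

Let $D$ be based at $y\neq z$ in $J(R)$. Then $D$ centralizes $D_V$, so Lemma~\ref{L:fix} applies to $D$. If $D\leq Z(Y_V)$, then for each $A\in\A(R)$ we have $D\leq W(Y_V)\leq C_A(D_V)V$, whence $[D,A]\leq D\cap D_V=1$. This is impossible, since $D\nleq Z(J(R))$. So $K_V$ fixes $y$.

\step{4} We complete the proof by showing that $J(R)=J(S)$. Set $P=N_S(J(R))$. The distinct $P$-conjugates of $D_V$ are based in $J(R)$ at the distinct $P$-conjugates of $z$. By Step~3, $K_V$ fixes all of these involutions except $z$, so $z$ is not in the span of the others. By transitivity, they are linearly independent. Now Lemma~\ref{L:J} shows that $J(P)$ normalizes $D_V$, and so $J(P)\leq R$. Hence $J(P)=J(R)$, and (J1) gives the claim.
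\end{proof}

Let $\V$ be the set of $\Gamma$-conjugates of exceptional subgroups. For $X\in\V$, let $z_X$ be the involution in $X\cap W(S)$. Since $Y_X$ is generated by the members of $\A(S)$ containing $X$, the assignments $X\mapsto Y_X$ and $X\mapsto z_X$ commute with $\Gamma$. Set
\[
\I=\{z_X\mid X\in\V\},\qquad\V_z=\{X\in\V\mid z_X=z\},\qquad D(z)=\gen{\V_z}\quad(z\in\I).
\]
By Proposition~\ref{P:closure}, for each exceptional $V$,
\begin{equation}\label{E:dual}
\text{$K_V$ fixes every member of $\I$ other than $z_V$.}
\end{equation}
In particular, $\I$ is a linearly independent subset of $W(S)$.

\begin{lemma}\label{L:noncomm}
Distinct members of $\V_z$ do not commute.
\end{lemma}
\begin{proof}
Suppose $X,X'\in\V_z$ commute. We claim that $Y_X\leq Y_{X'}$, and for this we may assume $X$ is exceptional. Now $X'$ lies in a subgroup $D$ based at $z$ in $J(S)$. Lemma~\ref{L:fix}, applied to $C_D(X)$, gives $X'\leq Z(Y_X)$, and the claim follows. By symmetry $Y_X=Y_{X'}$, so $X$ and $X'$ are both generated by the $\Aut_\F(Y_X)$-orbit of $z$.
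\end{proof}

\begin{definition}
An orbit $I$ of $\Gamma$ on $\I$ is \emph{double} if $\Gamma$ is not transitive on $\bigcup_{z\in I}\V_z$. Write $m(\F)$ for the number of double orbits.
\end{definition}

\begin{proposition}\label{P:double}
Let $I$ be a double orbit, let $z\in I$, and set $D=D(z)$.
\begin{enumerate}
\item[(a)] $D$ is nonabelian dihedral with center $\gen{z}$. Its four-subgroups are the members of $\V_z$. They are split, and they are exceptional if $z$ is fully centralized.
\item[(b)] No element of $\Gamma$ or of $S$ flips $D$, and $\Gamma$ has exactly two orbits on $\bigcup_{y\in I}\V_y$.
\item[(c)] Let $V\in\V_z$. Then $V^\perp$ centralizes $N_D(V)$, and
\[
C_S(z)=D\rtimes V^\perp,\qquad C_S(D)=\gen{z}\times(C_S(D)\cap V^\perp).
\]
The last factor is normal in $C_S(z)$.
\end{enumerate}
\end{proposition}
\begin{proof}
For exceptional $V$, a morphism defined on $C_S(z_V)$ restricts to an element of $\Gamma$ and carries $V$ to an exceptional subgroup. So in proving (a) and (b) we may assume that $z$ is fully centralized, and then $\V_z$ contains exceptional subgroups $U$ and $V$ which are not $\Gamma$-conjugate. Set $R=C_S(z)$ and $D_0=D_UD_V\norm R$.

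If $D_U=U$ and $D_V=V$, then $D_0$ is dihedral of order $8$ by Lemma~\ref{L:noncomm}, and $U$ and $V$ are split by Lemma~\ref{L:split}(b). Otherwise, say $D_V\neq V$. By Lemma~\ref{L:noncomm}, $U$ centralizes no four-subgroup of $D_V$. So $D_VU$ is dihedral of order $2|D_V|$ by Lemma~\ref{L:involution}. The normal closure of $U$ in this group has order $|D_V|$ and lies in $D_U$. By symmetry, it equals $D_U$. Thus $D_0=D_VU$, and $U$ and $V$ are split by Proposition~\ref{P:closure}(a).

In both cases, $U$ and $V$ represent the two classes of four-subgroups of $D_0$, so no element of $\Gamma$ flips $D_0$. By Lemma~\ref{L:involution}, each $X\in\V_z$ centralizes a four-subgroup of $D_0$, and by Lemma~\ref{L:noncomm} it is that subgroup. Hence $D=D_0$, and (a) and (b) follow.

For (c), note that $D\norm C_S(z)$ and $N_S(V)\leq C_S(z)$. The normal subgroup $V^\perp$ of $N_S(V)$ meets $D$ trivially, so it centralizes $N_D(V)$. Therefore $N_S(V)=N_D(V)\times V^\perp$. Also $C_S(z)=DN_S(V)$ by (b). The assertions follow.
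\end{proof}

The groups $D(z)$, as $z$ runs over the union of the double orbits, are thus normal in $J(S)$ and generate their direct product.

\begin{lemma}\label{L:conj}
Exceptional subgroups which are $\F$-conjugate are $\Gamma$-conjugate.
\end{lemma}
\begin{proof}
Let $U$ and $V$ be a counterexample. By (J2), $z_U$ and $z_V$ lie in the same $\Gamma$-orbit, which must be double. So we may assume that $z_U=z_V=z$ is fully centralized. An isomorphism $N_S(V)\to N_S(U)$ carrying $V$ to $U$ lies in $C_\F(z)$. Decompose it by Alperin's fusion theorem in $C_\F(z)$. Each intermediate image of $V$ is fully normalized, and so lies in $\V_z$.

At some stage, an automorphism of a subgroup $Q\leq C_S(z)$ carries a four-subgroup $V_1$ of $D(z)$ to one in the other class, where $N_S(V_1)\leq Q$. These two four-groups generate $D(z)$. Hence $Q\geq D(z)N_S(V_1)=C_S(z)\geq J(S)$, contrary to Proposition~\ref{P:double}(b).
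\end{proof}

\section{Rigid outer automorphisms and the Schur multiplier}\label{S:schur}

We first bound $\Out_0(\L)$ in terms of double orbits.

\begin{lemma}\label{L:count}
Set $Z=C_{W(S)}(\Gamma)$. Then $|Z:Z\cap[S,S]Z(\F)|\leq2^{m(\F)}$.
\end{lemma}
\begin{proof}
Let $V$ be exceptional and $x\in Z$. Then $x\in\Omega_1(Z(S))\leq W(Y_V)$. The $K_V$-orbit of $x$ has odd length and lies in the invariant set $xV$ of size $4$. So $K_V$ has a fixed point in $xV$. This point is unique, and it has the form $xz_V^{\lambda_V(x)}$ because it is fixed by the members of $\A^+(Y_V)$. This defines a homomorphism $\lambda_V\colon Z\to\mathbb{F}_2$ which depends only on the $\Gamma$-class of $V$.

We claim that $\bigcap_V\ker\lambda_V\leq Z(\F)$. Let $x\in Z-Z(\F)$. Choose $P$ maximal under $\prec$ such that $x\in P$ and some morphism on $P$ moves $x$. By Alperin's fusion theorem, we may take this morphism to be an automorphism. Then $Y=J(P)$ contains $x$, and $G=\Aut_\F(Y)$ moves $x$, so $Y\neq J(S)$. Morphisms on $N_S(Y)$ fix $x$ by (J1), so we may assume that $Y$ is fully normalized. By maximality, $C_G(x)$ is large. Lemma~\ref{L:norm} now gives $V$ with $\lambda_V(x)=1$, as claimed.

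For an orbit $I$ of $\Gamma$ on $\I$, the product $\zeta_I$ of its members lies in $Z\cap[S,S]$. By \eqref{E:dual}, $\lambda_V(\zeta_I)=1$ if and only if $z_V\in I$. Hence $x\in[S,S]Z(\F)$ whenever $\lambda_V(x)$ depends only on the $\Gamma$-orbit of $z_V$. By Proposition~\ref{P:double}(b), this amounts to $m(\F)$ linear conditions on $x$.
\end{proof}

\begin{proposition}\label{P:extend}
Let $\L$ be the centric linking system of $\F$, and let $|\Out_0(\L)|=2^r$. There is a saturated fusion system $\hat\F$ over $\hat S=S\times E$, with $E$ elementary abelian, such that $\F$ is normal of $2$-power index in $\hat\F$ and $m(\hat\F)\geq r$. For each $z$ in a double orbit of $\hat\F$, we have $D(z)\leq S$.
\end{proposition}
\begin{proof}
By \cite[Theorem~1.2]{GL21}, $\Aut_{Z(S)}(\L)$ has an elementary abelian complement $E$ in $\Aut_0(\L)$. So $\hat S=S\times E$ acts on $\L$. This action extends the conjugation action of $S$, preserves inclusions, and makes $S\to\Aut_\L(S)$ and $\L\to\F$ equivariant. Given such an action, \cite[Theorem~4.6]{BCGLO07} provides a saturated fusion system $\hat\F$ over $\hat S$ containing $\F$ with $2$-power index, and a quasicentric linking system for $\hat\F$ containing $\L$, in which conjugation by $\hat S$ induces the given action on $\L$.

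We have $\F\norm\hat\F$ by \cite[I.7.4]{AKO11}, and $\mathfrak{foc}(\hat\F)=\mathfrak{hyp}(\hat\F)[\hat S,\hat S]\leq S$. Split four-groups lie in the focal subgroup, which gives the last statement. Elements of $Z(\hat\F)$ act trivially on the linking system \cite[Lemma~1.14(a)]{AOV12}, whereas no nonidentity element of $E$ is inner on $\L$. So $Z(\hat\F)\leq S$.

Now form $\Gamma$ and $Z$ for $\hat\F$. The $\Gamma$-orbit of an element $a\in E$ has odd length and lies in $aS$, so its product lies in $Z\cap aS$. Thus $Z$ maps onto $\hat S/S$. Since $[\hat S,\hat S]Z(\hat\F)\leq S$, Lemma~\ref{L:count} gives $r\leq m(\hat\F)$.
\end{proof}

We turn to the multiplier. For a four-group $X$ we have $H^2(X,\Cx)\cong\mathbb{Z}/2$, and a central extension of $X$ by $\{\pm1\}$ represents the nonzero class exactly when it is nonabelian.

\begin{lemma}\label{L:local}
Let $z$ lie in a double orbit, and set $D=D(z)$ and $R=C_S(z)$. There is $\omega\in H^2(R,\Cx)$ of order $2$ whose restriction is nonzero on each four-subgroup of $D$ and zero on each four-subgroup of $C_S(D)$.
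\end{lemma}
\begin{proof}
Write $D=\gen{\rho,s}$ as in the proof of Lemma~\ref{L:involution}, with $\rho$ of order $2\ell$. Set $f=\rho^{\ell/2}$, $V=\gen{z,s}$, $U=\gen{z,\rho s}$, and $C=V^\perp$. By Proposition~\ref{P:double}(c), $R=D\rtimes C$, and $C$ centralizes $s$ and $f$. So $C$ acts on $\gen{\rho}$ through a homomorphism $\alpha\colon C\to B_{2\ell}$, where $B_n$ denotes the cyclic group of units of $\mathbb{Z}/n$ congruent to $1$ modulo $4$.

We claim that $\alpha$ lifts to $B_{4\ell}$. We may assume $\alpha$ is nontrivial. Set $C_0=\ker\alpha=C\cap C_S(D)$ and $C_1=C_0\cap U^\perp$. By Proposition~\ref{P:double}(c) for $U$, we have $C_1\norm C$ and $|C_0:C_1|\leq2$. Let $e\in C$ map to the involution $1+\ell$ of $B_{2\ell}$. Then $ef$ centralizes $U$, so $e^2z=(ef)^2\in U^\perp$. Hence $e^2\in C_0-C_1$. It follows that $C/C_1$ is cyclic of order $2|\alpha(C)|$. So is the preimage of $\alpha(C)$ in $B_{4\ell}$, and the claim follows.

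Use the lift to let $C$ act on the dihedral group $\widetilde D=\gen{\tilde\rho,\tilde s}$ of order $8\ell$, fixing $\tilde s$. Then $\widetilde D\rtimes C$ is a central extension of $R$ by a group of order $2$. Let $\omega$ be its class. Four-subgroups of $D$ have nonabelian preimages. The preimage of $C_S(D)=\gen{z}\times C_0$ is $\gen{\tilde\rho^{\,\ell}}\times C_0$, so four-subgroups of $C_S(D)$ have abelian preimages.
\end{proof}

\begin{proposition}\label{P:schur}
For each double orbit $I$ there is $\xi_I\in H^2(\F,\Cx)$ of order $2$ with the following property. If $X$ is exceptional and $z_X$ lies in a double orbit, then $\xi_I|_X\neq0$ if and only if $z_X\in I$.
\end{proposition}
\begin{proof}
Let $\mathfrak B$ be a characteristic biset for $\F$. This is a finite $(S,S)$-biset with $|\mathfrak B|/|S|$ odd, whose point stabilizers are graphs of morphisms in $\F$, and whose restrictions along an $\F$-morphism $P\to S$ and along the inclusion of $P$ are isomorphic, on either side. One is obtained by composing the biset of \cite[Proposition~5.5]{BLO03} with its opposite.

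Take $z\in I$ fully centralized, and let $D$, $R$, and $\omega$ be as in Lemma~\ref{L:local}. Viewed as an $(S,R)$-biset, $\mathfrak B$ induces a homomorphism $H^2(R,\Cx)\to H^2(S,\Cx)$, to which an orbit with stabilizer the graph of $\phi\colon P\to R$ contributes $\operatorname{tr}_P^S\circ\phi^*$. Let $\xi_I$ be the image of $\omega$. Then $\xi_I$ is $\F$-stable and $2\xi_I=0$.

The restriction $\xi_I|_X$ is computed in the same way from the $(X,R)$-orbits. As $H^2(P,\Cx)=0$ for $P<X$, only the fixed points of $X$ on $\mathfrak B/R$ contribute. For an $\F$-conjugate $X'$ of $X$, the number $n$ of $b\in\mathfrak B$ with $Xb=bX'$ does not depend on $X'$. The $R$-class of a conjugate $X'\leq R$ therefore accounts for $n/|N_R(X')|$ fixed points. So in $\mathbb{Z}/2$,
\[
\xi_I|_X=\sum_{X'}\frac{n}{|N_R(X')|}\,\omega|_{X'},
\]
where $X'$ runs over the $\F$-conjugates of $X$ in $R$, up to $R$-conjugacy.

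The same count applies to the fixed points of $X$ on $\mathfrak B/S$, whose number is odd. Hence the $2$-part of $n$ is $|N_S(X)|$. So the coefficient of $\omega|_{X'}$ is odd exactly when $X'$ is fully normalized and $N_S(X')\leq R$. Such an $X'$ is exceptional, and it is $\Gamma$-conjugate to $X$ by Lemma~\ref{L:conj}. If $z_{X'}\neq z$, then $X'\leq D(z_{X'})\leq C_S(D)$, and $\omega|_{X'}=0$. By Proposition~\ref{P:double}, the number of $R$-classes of such $X'$ with $z_{X'}=z$ is one if $z_X\in I$, and zero otherwise. For these $X'$ we have $\omega|_{X'}\neq0$.
\end{proof}

By \cite[Sections~2--4]{GL21}, $\Out_0(\L)\cong\lim^1\Z_\F$ for every linking system or linking locality $\L$ for $\F$. So Theorems~\ref{T:main} and~\ref{T:cohom} are equivalent, and in proving Theorems~\ref{T:main} and~\ref{T:structure} we may take $\L$ to be the centric linking system.

\begin{proof}[Proof of Theorem~\ref{T:main}(a)]
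Let $r$ and $\hat\F$ be as in Proposition~\ref{P:extend}, and apply Proposition~\ref{P:schur} to $\hat\F$. The restrictions of the classes $\xi_I$ to $S$ are $\F$-stable. They are independent, because the four-groups which detect them lie in $S$. So $H^2(\F,\Cx)$ contains an elementary abelian group of rank $m(\hat\F)\geq r$, while $\Out_0(\L)$ is elementary abelian of rank $r$.
\end{proof}

\section{Strongly closed subgroups and components}\label{S:components}

In this section we show that $m(\F)\leq c(\F)$.

\begin{proposition}\label{P:weak}
Let $I$ be a double orbit, let $\D=\{D(z)\mid z\in I\}$, and let $\bD=\gen{\D}$. Then every $\F$-morphism $\bD\to S$ permutes $\D$.
\end{proposition}
\begin{proof}
Call a morphism on an overgroup of $\bD$ \emph{good} if it permutes $\D$. Assume the result is false, and choose $P\geq\bD$ maximal under $\prec$ such that some morphism on $P$ is not good. By Alperin's fusion theorem, we may take this morphism to be an automorphism. By Lemma~\ref{L:J}, the members of $\D$ are normal subgroups of $Y=J(P)$. Since $\Gamma$ permutes $\D$, we have $Y\neq J(S)$. Morphisms on $N_S(Y)$ are good by (J1), so we may assume $Y$ is fully normalized. The stabilizer $M$ of $\D$ in $G=\Aut_\F(Y)$ is then proper and large.

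\step{1} There are $g\in G$ and $z\in I$ with $g(z)\in I$ and $g(D(z))\neq D(g(z))$. Suppose not. Then distinct $G$-conjugates of members of $\D$ have distinct centers, and so commute. If $V$ is a four-subgroup of one of them, then the centers of all the others lie in $\Phi(C_S(V))$, which meets $V$ trivially. So the centers are independent, and these conjugates generate their direct product. By Lemma~\ref{L:J}, each member of $\A(N_S(Y))$ normalizes all of them, and hence fixes every coset of $M$. This contradicts Lemma~\ref{L:large}.

\step{2} We pass to a centralizer. Choose $z_0\in I$ fully centralized. There are morphisms on $C_S(z)$ and $C_S(g(z))$ which send $z$ and $g(z)$, respectively, to $z_0$. They are good, and they carry $Y$ to subgroups $Y_1$ and $Y_2$ which are conjugate in $C_\F(z_0)$. Morphisms on $N_{C_S(z_0)}(Y_i)$ are good by (J1), and we use these to move $Y_1$ and $Y_2$ to a common fully normalized subgroup of $C_\F(z_0)$. After changing notation, we have that $z$ is fully centralized, $Y$ is fully normalized in $\C=C_\F(z)$, and $H=\Aut_\C(Y)$ does not normalize $D=D(z)$. From here on, $Y$ need not be fully normalized in $\F$.

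\step{3} We find an element to which Lemma~\ref{L:norm} applies. Set $R=C_S(z)$ and $W=W(Y)$. Since $Y$ is generated by involutions, Lemma~\ref{L:involution} and Proposition~\ref{P:double} give $Y=D\times C$, with $C$ normal in $N_R(Y)$. For $h\in H$, the subgroup $h(D)$ is based at $z$ in $Y$. So it meets $C$ trivially and centralizes $C$. Being generated by involutions, it lies in $D\times\Omega_1(Z(C))=DW$.

Thus $H$ acts on the elementary abelian group $\overline{DW}=DW/[D,D]$. The noncentral involutions of $DW$ map onto two cosets of $\overline W$. Both cosets are fixed by the Sylow $2$-subgroup $\Aut_R(Y)$, and hence by $H$. As $H$ does not normalize $D$, it moves $\bar u$ for some noncentral involution $u\in D$. Good elements of $H$ fix $\bar u$, so $C_H(\bar u)$ is large with respect to $\C$. The product of the $H$-orbit of $\bar u$ is therefore an $H$-fixed element of the form $\bar u\bar w$ with $w\in W$.

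The subgroup $\gen{z}$ has an $\Aut_R(Y)$-invariant complement in $W$. By Gasch\"utz's theorem it has an $H$-invariant one, and we choose $w$ in it. Then $C_H(w)=C_H(\bar u)$.

\step{4} We obtain a contradiction. By Lemma~\ref{L:norm}, there is an exceptional subgroup $X$ of $\C$ with $Y_X=Y$ such that $H$ fixes $wy$, where $y=z_X$. So $H$ fixes $\bar u\bar y$. By Proposition~\ref{P:closure}(b), $y\in W(R)=W(S)$.

Choose $h\in H$ moving $y$, and set $x=yh(y)\in X$. Then $h(\bar u)=\bar u\bar x$, so $h(u)$ is $D$-conjugate to $ux$. Set $U=\gen{z,u}$. Since $x\in C_S(D)\leq\gen{z}\times U^\perp$, a power of $\theta_U$ sends $ux$ to $x$ or to $zx$. These are $H$-conjugate to $y$ and $zy$, respectively. As $u$ is $\F$-conjugate to $z$, it follows from (J2) that some $z'\in\{y,zy\}$ lies in $I$. But then $D(z')\norm Y$, so $K_X$ fixes $z'$ by Lemma~\ref{L:fix} applied in $\C$. It also fixes $z$, and hence it fixes $y=z_X$, a contradiction.
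\end{proof}

The next proposition is stated in a form suitable for induction. By Propositions~\ref{P:double} and~\ref{P:weak}, its hypotheses hold for the set $\D$ attached to a double orbit.

\begin{proposition}\label{P:strong}
Let $\D$ be a nonempty set of nonabelian dihedral subgroups of $S$ which generate their direct product $\bD$. Assume that
\begin{enumerate}
\item[(i)] the four-subgroups of the members of $\D$ are split,
\item[(ii)] every $\F$-morphism $\bD\to S$ permutes $\D$, and
\item[(iii)] no element of $S$ flips a member of $\D$.
\end{enumerate}
Let $T$ be the intersection of the groups $V^\perp$, as $V$ runs over the four-subgroups of the members of $\D$. Then $[T,\bD]=T\cap\bD=1$, and $T$ is strongly $\F$-closed.
\end{proposition}
\begin{proof}
Clearly $T$ centralizes $\bD$. If $V\leq D\in\D$, then $V^\perp$ contains the center of every member of $\D$ except $D$. So $T\cap\bD=1$. By (ii) and Lemma~\ref{L:split}(a), morphisms defined on overgroups of $\bD$ respect $T$. In particular, $T\norm S$. We prove strong closure by induction on $|S|$.

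\step{1} We show that a morphism $\phi\colon P\to S$ respects $T$ if it maps some involution $x\in Z(P)\cap T$ into $T$. Morphisms on $C_S(x)$ and on $C_S(\phi(x))$ respect $T$, so we may assume that $\phi(x)=x$ is fully centralized. Set $R=C_S(x)$, and consider the saturated fusion system $C_\F(x)/\gen{x}$ over $\overline R=R/\gen{x}$. The image of $\D$ satisfies (ii) and (iii), since $x\notin\bD$.

To check (i), let $V\leq D\in\D$ be a four-group, and let $\gen{z}=Z(D)$. Burnside's argument, applied to $\bD$, shows that $z$ is not $\F$-conjugate to $zx$. Using $\theta_V$, we see that no involution $v\in V$ is $\F$-conjugate to $vx$. Hence $C_{\overline R}(\overline U)=\overline{C_R(U)}$ for each $C_\F(x)$-conjugate $U$ of $V$. Also $x\in U^\perp$ by Lemma~\ref{L:split}(a). So $\theta_U$ induces the required automorphism of $C_{\overline R}(\overline U)$, with fixed subgroup $\overline{R\cap U^\perp}$. By induction, $\overline{R\cap T}$ is strongly closed in $C_\F(x)/\gen{x}$. Thus $\phi$ respects $T$.

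\step{2} Assume that $T$ is not strongly closed, and choose $P$ maximal under $\prec$ such that some morphism on $P$ does not respect $T$. By Alperin's fusion theorem, we may assume that $P$ is centric and that the morphism is an automorphism. Set $Y=J(P)$, $G=\Aut_\F(Y)$, $W=W(Y)$, and $X=T\cap W$. Then $X$ contains an involution of $Z(S)$, so $G$ does not normalize $X$, by Step~1. Hence $\bD\nleq Y$, and so $Y\neq J(S)$ by Lemma~\ref{L:J}.

Morphisms on $N_S(Y)$ respect $T$ by (J1), so we may assume $Y$ is fully normalized. Now $N_G(X)$ is proper and large. By Step~1, distinct $G$-conjugates of $X$ intersect trivially.

\step{3} We find $A\in\A^+(Y)$ with $|[W,A]|\leq2$. Choose a $Y$-orbit $\D_0\subseteq\D$ whose product $\bD_0$ is not contained in $Y$. Then $Z_0=Z(\bD_0)$ is a transitive permutation module for $Y$, so $C_{Z_0}(Y)=\gen{z_0}$ has order $2$. Set $N=\bD_0$ if $Z_0\leq Y$, and $N=Z_0$ otherwise.

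In both cases $N\leq J(YN)$. In the first case, this is Lemma~\ref{L:J}. In the second, let $B\in\A(YN)$ have orbits of lengths $n_i$ on $\D_0$. Then
\[
|B:C_B(Z_0)|\leq\prod n_i\leq\prod2^{n_i-1}=|Z_0:C_{Z_0}(B)|,
\]
and (J3) applies. As $N\nleq Y$, (J1) yields $A\in\A^+(Y)$ with $A\leq YN_N(Y)$. So $[W,A]\leq W\cap[W,N]$. If $Z_0\leq Y$, then $W$ normalizes each member of $\D_0$, and $[W,N]$ lies in the product of their cyclic maximal subgroups. In either case, then, $[W,A]\leq W\cap Z_0\leq\gen{z_0}$.

\step{4} By Lemma~\ref{L:large}, some $t\in A$ moves some $G$-conjugate $X'$ of $X$. Then $C_{X'}(t)=1$ by Step~2, so $|X'|\leq|[W,t]|\leq2$. Write $X=\gen{x}$. By Lemma~\ref{L:norm}, $Y=Y_V$ for an exceptional $V$ such that $G$ fixes $xz_V$. Moreover, $\gen{z_V}=[W,A]=\gen{z_0}$.

By Proposition~\ref{P:closure}(b), $Y\leq J(S)$. So $Y$ normalizes each member of $\D$, by Lemma~\ref{L:J}. Thus $\D_0=\{D\}$ and $Z(D)=\gen{z_V}$. By (iii) and Lemma~\ref{L:involution}, $C_D(V)$ contains a four-group $U$. Lemma~\ref{L:fix}, applied to $C_D(V)$, gives $U\leq Z(Y)$. But now $\theta_U$ restricts to an element of $G$ which fixes $x\in T$ and moves $z_V$. This is a contradiction.
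\end{proof}

To pass from $T$ to a normal subsystem, we prove a fusion system analogue of a theorem of Goldschmidt \cite{Gol75} on centralizers of strongly closed subgroups. Compare also Aschbacher's construction of the centralizer of a normal subsystem \cite[Chapter~6]{Asc11}.

\begin{lemma}\label{L:normal}
If $T$ is strongly $\F$-closed, then $\F$ has a normal subsystem over $\mathfrak{hyp}(C_\F(T))$.
\end{lemma}
\begin{proof}
For $X\leq T$, let $H(X)$ be generated by the groups $[P,\alpha]$, where $P\leq C_S(X)$ and where $\alpha\in\Aut_\F(PX)$ has odd order, normalizes $P$, and centralizes $X$. If $X$ is fully normalized, then $H(X)=\mathfrak{hyp}(C_\F(X))$. In that case $H(X)$ is strongly closed in $N_\F(X)$, since $O^2(C_\F(X))\norm N_\F(X)$. Set $H=H(T)$, so that $H\leq H(X)$ for all $X$.

Let $\X$ be the set of $X\leq T$ such that $C_T(X')\leq X'$ for every $\F$-conjugate $X'$ of $X$. We claim that for $X\in\X$, we have $H(X)=H$, and every morphism on a subgroup in which $X$ is normal respects $H$. This holds for $X=T$, and we argue by induction on $|T:X|$.

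Let $X<T$, and set $X_1=N_T(X)>X$. By induction, morphisms on subgroups between $X_1$ and $N_S(X)$ respect $H$, and likewise for the conjugates of $X$. It therefore suffices to show that $H(X)\leq H$ when $X$ is fully normalized. Take $P$ and $\alpha$ as above, and set $Q=PX$. Then $[X_1,P]\leq C_T(X)\leq X$, so $X_1$ normalizes $Q$ and centralizes $Q/X$. Conjugating by a morphism on $N_S(X)\cap N_S(Q)$, which respects $H$, we may assume that $Q$ is fully normalized in $N_\F(X)$.

The automorphisms in $\Aut_{N_\F(X)}(Q)$ which centralize $X$ and $Q/X$ form a normal $2$-subgroup, and this subgroup contains $[\alpha,\Aut_{X_1}(Q)]$. By the extension axiom, $\alpha$ extends in $N_\F(X)$ to a morphism $\beta$ on $QX_1$. It normalizes $X_1$ by strong closure, and we may take it to have odd order. Since $\beta$ centralizes the self-centralizing normal subgroup $X$ of $X_1$, it centralizes $X_1$. Hence $P_1=[P,\alpha]$ centralizes $X_1$, and $P_1=[P_1,\beta]\leq H(X_1)=H$. This proves the claim.

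Now let $Q$ be centric and radical, and set $X=Q\cap T$. We check that $X\in\X$. For this we may assume that $X$ is fully normalized, and it is then enough to show that $C_T(X)\leq X$. The group $N_{C_T(X)}(Q)$ centralizes $X$ and $Q/X$, so it maps into $O_2(\Aut_\F(Q))=\Inn(Q)$ and lies in $Q$. Hence $C_T(X)\leq Q\cap T=X$.

By the claim and Alperin's fusion theorem, $H$ is strongly $\F$-closed. By Burnside's argument, $\F$ and $N_\F(T)$ have the same morphisms between subgroups of $H\leq C_S(T)$. So $\E=O^2(C_\F(T))$ is weakly normal in $\F$. By a theorem of Craven \cite{Cra11}, this implies that $O^{2'}(\E)$ is normal in $\F$.
\end{proof}

We use the following facts from \cite{Asc11}. The Sylow subgroup of a component is nonabelian. The product of the Sylow subgroups of the components in one conjugacy class is strongly closed; we call it the \emph{support} of the class. If $\E\norm\F$, then $O_2(\E)\leq O_2(\F)$, and the components of $\E$ are components of $\F$. The two systems have the same components if $\E$ has $2$-power index. If $\E$ has no components, then $O_2(\E)$ is $\E$-centric.

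\begin{proposition}\label{P:components}
Let $I$ be a double orbit, with associated subgroups $\bD$ and $T$. Then some class of components of $\F$ has support $S_0$ with $\bD\leq S_0\leq C_S(T)$. Distinct double orbits give distinct classes, so $m(\F)\leq c(\F)$.
\end{proposition}
\begin{proof}
Let $V$ range over the four-subgroups of the members of $\D$. We first show that each strongly closed subgroup $X$ satisfies
\begin{equation}\label{E:dichotomy}
X\leq T\quad\text{or}\quad\bD\leq X.
\end{equation}
If $X\cap\bD=1$, then $X$ centralizes $\bD$ and $[X,\theta_V]\leq X\cap V=1$ for all $V$, so $X\leq T$. Otherwise $X\cap Z(\bD)$ has an element outside $T$. It is moved by some $\theta_V$, and so $V\leq X$. All involutions in the members of $\D$ are $\F$-conjugate, so $\bD\leq X$.

By Proposition~\ref{P:weak}, $\theta_V|_V$ does not extend to $\bD$. So $\bD\nleq O_2(\F)$, and $O_2(\F)\leq T$ by \eqref{E:dichotomy}. Let $\E$ be a normal subsystem over $H=\mathfrak{hyp}(C_\F(T))$, as given by Lemma~\ref{L:normal}. Each $\theta_V$ centralizes $T$, so $\bD\leq H\leq C_S(T)$. Thus $O_2(\E)\leq H\cap T$ is central in the nonabelian group $H$, and so $\E$ has a component. The support $S_0$ of its class lies in $H$ and is nonabelian. So $S_0\nleq T$, and $\bD\leq S_0$ by \eqref{E:dichotomy}.

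Finally, let $\bD'$ be the subgroup attached to another double orbit. It centralizes $\bD$ and is weakly closed, so $[\bD',\theta_V]\leq\bD'\cap V=1$ for all $V$. Hence $\bD'\leq T$. As $\bD'$ is nonabelian, $\bD'\nleq S_0$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{T:main}(b) and~\ref{T:cohom}]
Let $r$ and $\hat\F$ be as in Proposition~\ref{P:extend}. The systems $\F$ and $\hat\F$ have the same components, so
\[
r\leq m(\hat\F)\leq c(\hat\F)\leq c(\F).
\]
This completes the proof of Theorem~\ref{T:main}, and Theorem~\ref{T:cohom} is equivalent to it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:structure}]
Choose $r$ double orbits of $\hat\F$. Let $\bD_1,\dots,\bD_r\leq S$ be the associated subgroups, and let $P$ be their direct product. Each $\bD_i$ is weakly closed by Proposition~\ref{P:weak}. As $J(\hat S)=J(S)\times E$, the dihedral factors $D(z)$ of $P$ are normal in $J(S)$. By Lemma~\ref{L:involution} and Proposition~\ref{P:double}(b), $J(S)$ induces inner automorphisms on each of them. So $J(S)=PC_{J(S)}(P)$.

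Choose a four-subgroup $V_z$ in each factor $D(z)$. Then $V_z^\perp$ contains the centers of all the other factors. By Proposition~\ref{P:double}(c), $C=C_{J(S)}(P)\cap\bigcap_zV_z^\perp$ is a complement to $Z(P)$ in $C_{J(S)}(P)$. Thus $J(S)=P\times C$.

Suppose $\F$ is simple and $r\neq0$. Then $\F$ is the only component of $\hat\F$, and $r=1$. Let $T\leq\hat S$ be the strongly closed subgroup attached to $\bD_1$. By Proposition~\ref{P:components}, $S$ centralizes $T$. So $T\cap S$ is abelian and strongly $\F$-closed, hence normal in $\F$, and hence trivial. Therefore $\Phi(C)\leq\Phi(C_S(\bD_1))\leq T\cap S=1$.
\end{proof}

\section{Automorphisms of finite groups}\label{S:groups}

For a finite group $G$ with Sylow $2$-subgroup $S$, the stable element theorem identifies $H^2(\F_S(G),\Cx)$ with the $2$-primary part of the Schur multiplier of $G$. Theorem~\ref{T:main}(a) therefore answers Oliver's question affirmatively, with no need to assume that $G$ is $2$-perfect. It also has the following consequence.

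\begin{corollary}\label{C:groups}
Let $G$ be a finite group with $O_{2'}(G)=1$ and Sylow $2$-subgroup $S$, and let $B$ be a Sylow $2$-subgroup of $C_{\Aut(G)}(S)/C_{\Inn(G)}(S)$. Then $B$ embeds in the Schur multiplier of $G$, and $|B|\leq2^{c(\F_S(G))}$. In particular, if the Schur multiplier has odd order, then every automorphism of $G$ of $2$-power order which centralizes $S$ is inner.
\end{corollary}
\begin{proof}
Let $\L$ be the centric linking system of $G$. The natural map $\Out(G)\to\Out(\L)$ has kernel of odd order \cite[Theorem~5.1]{GL21}, so it embeds $B$ in $\Out_0(\L)$. Now apply Theorem~\ref{T:main}.
\end{proof}

Finally, let $G$ be the direct product of $n$ copies of $A_6$, and let $\F=\F_S(G)$. Then $c(\F)=n$ and $H^2(\F,\Cx)\cong(\mathbb{Z}/2)^n$. A Sylow $2$-subgroup of $A_6$ is centralized by a transposition, so $|B|\geq2^n$. Hence $\Out_0(\L)\cong(\mathbb{Z}/2)^n$, and equality holds throughout Theorem~\ref{T:main} and Corollary~\ref{C:groups}.

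\begin{thebibliography}{BCGLO07}

\bibitem[AKO11]{AKO11} M.~Aschbacher, R.~Kessar, and B.~Oliver, \emph{Fusion systems in algebra and topology}, London Math. Soc. Lecture Note Ser., vol.~391, Cambridge Univ. Press, 2011.

\bibitem[AO16]{AO16} M.~Aschbacher and B.~Oliver, \emph{Fusion systems}, Bull. Amer. Math. Soc. \textbf{53} (2016), 555--615.

\bibitem[AOV12]{AOV12} K.~K.~S.~Andersen, B.~Oliver, and J.~Ventura, \emph{Reduced, tame and exotic fusion systems}, Proc. Lond. Math. Soc. \textbf{105} (2012), 87--152.

\bibitem[AOV13]{AOV13} K.~K.~S.~Andersen, B.~Oliver, and J.~Ventura, \emph{Fusion systems and amalgams}, Math. Z. \textbf{274} (2013), 1119--1154.

\bibitem[Asc11]{Asc11} M.~Aschbacher, \emph{The generalized Fitting subsystem of a fusion system}, Mem. Amer. Math. Soc. \textbf{209} (2011), no.~986.

\bibitem[BCGLO07]{BCGLO07} C.~Broto, N.~Castellana, J.~Grodal, R.~Levi, and B.~Oliver, \emph{Extensions of $p$-local finite groups}, Trans. Amer. Math. Soc. \textbf{359} (2007), 3791--3858.

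\bibitem[BLO03]{BLO03} C.~Broto, R.~Levi, and B.~Oliver, \emph{The homotopy theory of fusion systems}, J. Amer. Math. Soc. \textbf{16} (2003), 779--856.

\bibitem[BMO19]{BMO19} C.~Broto, J.~M.~M{\o}ller, and B.~Oliver, \emph{Automorphisms of fusion systems of finite simple groups of Lie type}, Mem. Amer. Math. Soc. \textbf{262} (2019), no.~1267.

\bibitem[Che13]{Che13} A.~Chermak, \emph{Fusion systems and localities}, Acta Math. \textbf{211} (2013), 47--139.

\bibitem[Cra11]{Cra11} D.~A.~Craven, \emph{Normal subsystems of fusion systems}, J. Lond. Math. Soc. \textbf{84} (2011), 137--158.

\bibitem[GL16]{GL16} G.~Glauberman and J.~Lynd, \emph{Control of fixed points and existence and uniqueness of centric linking systems}, Invent. Math. \textbf{206} (2016), 441--484.

\bibitem[GL21]{GL21} G.~Glauberman and J.~Lynd, \emph{Rigid automorphisms of linking systems}, Forum Math. Sigma \textbf{9} (2021); arXiv:1909.13370.

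\bibitem[Gla68]{Gla68} G.~Glauberman, \emph{Weakly closed elements of Sylow subgroups}, Math. Z. \textbf{107} (1968), 1--20.

\bibitem[Gla71]{Gla71} G.~Glauberman, \emph{Global and local properties of finite groups}, Finite simple groups (Oxford, 1969), Academic Press, 1971, pp.~1--64.

\bibitem[Gol75]{Gol75} D.~M.~Goldschmidt, \emph{Strongly closed $2$-subgroups of finite groups}, Ann. of Math. \textbf{102} (1975), 475--489.

\bibitem[Hen19]{Hen19} E.~Henke, \emph{Subcentric linking systems}, Trans. Amer. Math. Soc. \textbf{371} (2019), 3325--3373.

\bibitem[Lin06]{Lin06} M.~Linckelmann, \emph{A note on the Schur multiplier of a fusion system}, J. Algebra \textbf{296} (2006), 402--408.

\bibitem[Oli13]{Oli13} B.~Oliver, \emph{Existence and uniqueness of linking systems: Chermak's proof via obstruction theory}, Acta Math. \textbf{211} (2013), 141--175.

\bibitem[Vil25]{Vil25} J.~Villareal, \emph{Rigid automorphisms of linking systems of finite groups of Lie type}, arXiv:2509.21139 (2025).

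\end{thebibliography}
\end{document}
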